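\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sz}{\mathsf z}
\newcommand{\tc}{t_{\mathrm c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bpf}[1][Proof]{\noindent{\sc #1. }}
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Computing the Extinction Time of an Epidemic in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Consider an SIS epidemic among $N$ individuals, with arbitrary recovery rates and an arbitrary matrix of infection rates. When the disease is endemic, its extinction typically takes a time which is exponential in $N$, and so is the cost of evaluating that time by the Kolmogorov equations or by simulation. We prove that, on every network, a simple Markov chain on the trajectories conditioned on extinction mixes in polynomial time. It follows that the probability of going from full infection to extinction before time $T$, however small, can be computed with a prescribed relative error by a randomized algorithm of polynomial cost. The same holds for the mean extinction time, prefactor included, as soon as the epidemic forgets its initial condition in polynomial time. This covers multigroup and household models, all graphs of logarithmic diameter at every infection rate, and all connected graphs when the infection rate exceeds the critical value of $\Z$.

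\section{Introduction}
We study the SIS epidemic in a population of $N$ individuals who are not interchangeable: each individual has its own recovery rate, and each ordered pair has its own infection rate. This model, also called the contact process, contains the multigroup, household and network versions of the SIS epidemic. The disease always ends up disappearing, but above the epidemic threshold this typically takes a time $\tau$ which is exponential in $N$.

Pardoux \cite{P} asks how long that time is, and compares the answers given by the Central Limit Theorem, Moderate Deviations and Large Deviations. With a fixed number of compartments, the last one reads $\E\tau=\exp\{N(\overline V+o(1))\}$. Here $\overline V$ is the value of a control problem, which is explicit for the homogeneous SIS model and must in general be computed numerically. On a network, no reduction to a fixed dimension is available. One can solve a linear system with $2^N-1$ unknowns, or simulate the epidemic until it stops, but both methods have an exponential cost.

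Our purpose is to show that this exponential cost can be avoided. Let $\Lambda$ be the sum of all the rates, in a time unit where all recovery rates are at least $1$, and start with everybody infected. We obtain randomized algorithms which compute, within a factor $1\pm\eps$,
\begin{itemize}
\item the probability $\P(\tau\le T)$, on every network, at a cost which is polynomial in $\Lambda$, $T$ and $1/\eps$ (Theorem \ref{th:proba});
\item the mean $\E\tau$, at a cost which is polynomial in $\Lambda$, $1/\eps$ and the time $\tc$ which the epidemic needs to forget its initial condition (Theorem \ref{th:mean}).
\end{itemize}
We show that $\tc$ is polynomial in $N$ for three large classes of networks, where moreover any initial condition can be treated (Corollary \ref{cor:ex}).

Precise asymptotics of $\E\tau$ are known for very symmetric networks: see Andersson and Djehiche \cite{AD} for the complete graph, Clancy \cite{C} for certain multigroup models, and Jo \cite{Jo} for stars. For other graphs there are bounds, which in the endemic regime leave an exponentially large factor undetermined, see \cite{GMT}, \cite{MMVY}, \cite{BNNS}, \cite{CD}. Schapira and Valesin \cite{SV} prove that $N^{-1}\log\tau$ converges on several families of graphs. In practice one uses diffusion or WKB approximations, whose error on a given network is not controlled (Clancy and Tjia \cite{CT}, Hindes and Schwartz \cite{HS}), or exact computations on very small graphs (Holme and Tupikina \cite{HT}). We know of no earlier method which has both a guaranteed relative error and a polynomial cost on general networks. Our result is an analogue, for a non reversible dynamics, of the theorem of Jerrum and Sinclair \cite{JS} on the Ising partition function.

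The central statement is Theorem \ref{th:gap}. Take a realization of the noise for which the epidemic is extinct at time $T$, add or delete one event at random, and accept the change if the epidemic is still extinct at time $T$. We prove that this chain has an inverse polynomial spectral gap. Such chains are used as a heuristic in transition path sampling, see Crooks and Chandler \cite{CC}. The general bound of Ding and Mossel \cite{DM} for walks on a monotone event depends upon the probability of that event, which here is exponentially small.

The proof has two ingredients. The first is a monotone Markov chain due to van den Berg, H\"aggstr\"om and Kahn \cite{BHK}, thanks to which we only need to rule out bottlenecks at increasing events. The second, which we believe to be new, is that translation in time pushes a definite fraction of the mass across the boundary of every increasing event. It was suggested by the fact that submodularity and translation invariance together imply convexity (Murota \cite{Mu}), and by the use of monotone eigenfunctions for convex interface models (Caputo, Labb\'e and Lacoin \cite{CLL}).

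Section \ref{sec:model} presents the model and the three examples. Section \ref{sec:coupling} recalls the graphical construction, bounds $\tc$, and reduces the computation of $\E\tau$ to a finite horizon. Section \ref{sec:main} contains the spectral gap estimate, the algorithms, and a discussion of their scope. An Appendix controls the relative error due to the discretization of time.

We write $C$ for constants whose value is irrelevant. Except in the examples, these constants and all the polynomials below are universal.

\section{The model and three examples}\label{sec:model}
\subsection{The SIS model on a network}
Let $V=\{1,\dots,N\}$, $N\ge2$. A \emph{network} is a collection of recovery rates $\gamma_x>0$, $x\in V$, and infection rates $\lambda_{xy}\ge0$, $x\ne y$. No symmetry is required. The state of the epidemic is the set $\xi_t\subset V$ of infectious individuals. Each $x\in\xi_t$ recovers at rate $\gamma_x$, and each $y\notin\xi_t$ is infected at rate $\sum_{x\in\xi_t}\lambda_{xy}$. Throughout the paper the unit of time is chosen so that
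\[ (H.1)\qquad \gamma_x\ge1\quad\text{for all }x\in V. \]
We measure the size of the network by
\[ \Lambda=\sum_x\gamma_x+\sum_{x\ne y}\lambda_{xy}\ \ge N .\]
Let $\tau_A$ be the hitting time of $\emptyset$ starting from $A$. We write
\[ \tau=\tau_V,\qquad F(T)=\P(\tau\le T).\]

We say that a randomized algorithm \emph{estimates} a quantity $Q>0$ \emph{at cost} $B$ if, given $\eps\in(0,1)$, with probability at least $1-\eps$ it stops after at most $B$ operations and returns a number in $[(1-\eps)Q,(1+\eps)Q]$. An operation is an arithmetic operation, a comparison, or the draw of a uniform or exponential random variable. Since our costs are polynomial in $1/\eps$, it will be enough to achieve this for small $\eps$, with $C\eps$ in place of $\eps$.

\subsection{Three examples}\label{sec:ex}
In these examples, $b>0$ and $\lambda>0$ are fixed and $N$ is arbitrary. By the epidemic \emph{on a graph} we mean that $\gamma_x=1$, that $\lambda_{xy}=\lambda$ if $x$ and $y$ are neighbours, and that $\lambda_{xy}=0$ otherwise.

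\paragraph{Example 1. Populations with global contacts.} All the rates $\gamma_x$, $\lambda_{xy}$ belong to $[N^{-b},N^b]$. This includes household models, and multigroup models with positive contact rates and any number of groups.

\paragraph{Example 2. Small worlds.} The epidemic runs on a connected graph of diameter at most $b\log N$, and $\lambda>0$ is arbitrary. For a suitable $b$, this includes with high probability random regular graphs of degree at least $3$, and the giant component of a supercritical sparse Erd\H os--R\'enyi graph.

\paragraph{Example 3. Arbitrary connected graphs.} The epidemic runs on any connected graph, and $\lambda>\lambda_c(\Z)$, the critical value of the contact process on the line.

\section{The graphical construction, coupling and extinction}\label{sec:coupling}
\subsection{The graphical construction}
We refer to Liggett \cite{L} for this subsection. There are $m=N^2$ \emph{clocks}. Each clock $c$ has a rate $r_c$ and a map $\Phi_c$ acting on the subsets of $V$. The recovery clock of $x$ has rate $\gamma_x$ and removes $x$. The infection clock $(x,y)$ has rate $\lambda_{xy}$ and adds $y$ if $x$ is present. We note that
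\begin{equation}\label{idem}
\Phi_c\circ\Phi_c=\Phi_c .
\end{equation}
The clocks ring according to independent Poisson processes. Let $\xi^A_{s,t}$ be the image of $A$ by the maps of the clocks which ring during $(s,t]$, taken in chronological order. Then $\xi^A_t:=\xi^A_{0,t}$ is the epidemic started from $A$, and $\xi^A_{s,t}=\bigcup_{x\in A}\xi^x_{s,t}$. We say that $[s,t]$ is \emph{crossed} if $\xi^V_{s,t}\ne\emptyset$.

A function of the Poisson processes is increasing if it does not decrease when an infection ring is added or a recovery ring is deleted. By Harris' inequality, two square integrable increasing functions have a nonnegative covariance.

Extinction occurs before time $1$ if during $[0,1]$ each recovery clock rings and no infection clock does. Since $1-e^{-\gamma}\ge e^{-\gamma}$ for $\gamma\ge1$,
\begin{equation}\label{Flow}
F(T)\ge e^{-\Lambda},\qquad T\ge1 .
\end{equation}
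A subinterval of a crossed interval is crossed, so that $\P(\tau>s+t)\le\P(\tau>s)\P(\tau>t)$. Consequently
\begin{equation}\label{NBU}
\E\tau\le \frac{T}{F(T)}\ \text{ for all }T>0,\qquad \E[\tau^2]=2\int_0^\infty\!\!\int_0^\infty\P(\tau>s+t)\,ds\,dt\le2(\E\tau)^2 .
\end{equation}

\subsection{The coupling time}
We say that $[s,t]$ is \emph{coupled} if each $\xi^x_{s,t}$, $x\in V$, is either empty or equal to $\xi^V_{s,t}$. The same is then true of each $\xi^A_{s,t}$. It follows that an interval which contains a coupled interval is coupled. Let $\sigma\le\tau$ be the first $t$ such that $[0,t]$ is coupled, and define the \emph{coupling time}
\[ \tc=\inf\{t\ge1:\ \P(\sigma>t)\le1/2\}. \]
By independence of disjoint time intervals,
\begin{equation}\label{submult}
\P(\sigma>k\tc)\le2^{-k},\qquad k\ge1 .
\end{equation}
The following assumption will be used only where we say so.
\[ (H.2)\qquad \text{For some }\ell,\alpha>0,\quad \P(y\in\xi^x_\ell)\ge\alpha\quad\text{for all }x,y\in V. \]
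The proof of the next result adapts the argument of Aizenman, Kesten and Newman \cite{AKN} for the uniqueness of the infinite cluster.

\begin{proposition}\label{pro:tc}
Under $(H.2)$, $\tc\le1+\ell\lceil4N^4\Lambda\ell\alpha^{-2}\rceil$.
\end{proposition}
\bpf
Let $t=k\ell$. For $x,y\in V$, let
\[ D=\{y\notin\xi^x_t\},\qquad \mathcal B_{xy}=D\cap\{\xi^x_t\ne\emptyset\}\cap\{y\in\xi^V_t\}, \]
so that $\{\sigma>t\}=\bigcup_{x,y}\mathcal B_{xy}$. For $1\le i\le k$, let $S_i$ be the number of infection rings minus the number of recovery rings during $((i-1)\ell,i\ell]$, centered by its mean. Let $\E_i$, $\P_i$ denote conditioning upon all the rings outside that interval.

The function $S_i-\one_{D^c}$ is increasing in the rings of that interval, and $\one_D$ is decreasing. By Harris' inequality,
\[ \E_i[S_i\one_D]=\E_i[(S_i-\one_{D^c})\one_D]\le-\P_i(D^c)\,\P_i(D). \]
The sets $\xi^x_{(i-1)\ell}$ and $\{z:\ y\in\xi^z_{i\ell,t}\}$ are determined by the conditioning. If both are nonempty, which is the case on $\mathcal B_{xy}$, then $\P_i(D^c)\ge\alpha$ by $(H.2)$. Hence $\E[S_i\one_D]\le-\alpha\P(\mathcal B_{xy})$. Summing over $i$,
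\[ k\alpha\,\P(\mathcal B_{xy})\le\E\Big|\sum_{i=1}^kS_i\Big|\le\sqrt{\Lambda k\ell}. \]
Therefore $\P(\sigma>k\ell)\le N^2\alpha^{-1}\sqrt{\Lambda\ell/k}$, and the result follows.
\epf

\begin{lemma}\label{le:ex}
In each of the three examples, $(H.2)$ holds with $\ell$ and $1/\alpha$ bounded by a polynomial in $N$.
\end{lemma}
\bpf
In Example 1, take $\ell=1/\Lambda$. During $[0,\ell]$ there is no ring with probability $e^{-1}$, and there is a single ring, that of $(x,y)$, with probability $e^{-1}\lambda_{xy}/\Lambda$. So $\alpha=N^{-b}/(e\Lambda)$ will do.

Consider next a connected graph of diameter $\Delta$. In one unit of time, the infection moves along a given edge, or stays at a given vertex, with probability at least $e^{-2}(1-e^{-\lambda})$. So $(H.2)$ holds with
\begin{equation}\label{diam}
\ell=\Delta,\qquad\alpha=\big(e^{-2}(1-e^{-\lambda})\big)^\Delta,
\end{equation}
which settles Example 2.

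For Example 3 we use two classical facts, see \cite{L} and section 2 of \cite{MMVY}. If $\lambda>\lambda_c(\Z)$, there exists $c>0$ such that, on each segment $\{0,\dots,r\}$, each of the following has probability at least $c$: the epidemic started from $0$ reaches $r$ before time $r/c$; the epidemic started from the whole segment survives up to time $e^{cr}$.

Let $2r/c\le t\le e^{cr}$. By time reversal and Harris' inequality, with probability at least $c^3$ the segment carries three infection paths: one from $(0,0)$ to the site $r$ before time $r/c$, one which crosses $[0,t]$, and one from the site $0$ after time $t-r/c$ to $(r,t)$. The second path must meet the other two. Hence, in any graph, $\P(y\in\xi^x_t)\ge c^3$ if $x$ and $y$ are at distance $r$.

Now let $\ell=4\Delta/c$. If $\ell>e^{c\Delta/4}$, then $\Delta$ is bounded and we use \eqref{diam}. Otherwise the above applies to all $r\in[\Delta/4,\Delta]$ and $t\in\{\ell/2,\ell\}$. Two vertices at distance less than $\Delta/4$ are both at distance at least $\Delta/4$ from some third vertex, through which we can pass at time $\ell/2$. So $\alpha=c^6$ will do.
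\epf

\subsection{Reduction to a finite horizon}
\begin{proposition}\label{pro:horizon}
Let $0<\eps<1$, let $h\ge1$ satisfy $\P(\sigma>h)\le\eps^3e^{-\Lambda}$, and let $T=h/\eps$. Then
\[ \big(1-F(T)-3\eps\big)\frac T{F(T)}\le\E\tau\le\frac T{F(T)} .\]
\end{proposition}
\bpf
The upper bound is in \eqref{NBU}. Let $q=F(T)$, $t=T-h$ and $J_i=[(i-1)t,it+h]$. If $[0,it+h]$ is crossed and $[it,it+h]$ is coupled, then $\xi^V_{0,u}=\xi^V_{it,u}$ for all $u\ge it+h$. By induction, if $J_1,\dots,J_k$ are crossed and the intervals $J_i\cap J_{i+1}$, $i<k$, are coupled, then $\tau>kt$. Each $J_i$ has length $T$, so Harris' inequality gives
\[ \P(\tau>kt)\ge(1-q)^k-k\eps^3e^{-\Lambda}. \]
We sum over $1\le k\le k_0=\lfloor1/(\eps q)\rfloor$. We have $(1-q)^{k_0+1}\le e^{-1/\eps}\le\eps$, and $k_0^2\eps^3e^{-\Lambda}\le\eps/q$ by \eqref{Flow}. Hence
\[ \E\tau\ge t\sum_{k=1}^{k_0}\P(\tau>kt)\ge(1-\eps)\,T\,\frac{1-q-2\eps}{q}, \]
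which implies the lower bound.
\epf

When $\tc$ is polynomial, we are thus left with the computation of $F(T)$ for a polynomial $T$. The difficulty is that this probability is typically exponentially small.

\section{The epidemic conditioned on extinction}\label{sec:main}
\subsection{The set--up and the spectral gap}\label{sec:setup}
We first work in discrete time. We number the clocks from $1$ to $m$, the $N$ recovery clocks coming last, and we fix numbers $p_1,\dots,p_m$ such that
\begin{equation}\label{pc}
p:=\min_cp_c>0,\qquad\sum_cp_c\le\frac12 .
\end{equation}
Time consists of $n=Km$ \emph{slots}, grouped into $K$ \emph{rounds} of $m$ consecutive slots. Slot $j$ carries the clock $c_j\equiv j$ modulo $m$. Let $\bP$ be the product measure on $\{0,1\}^n$ with $\bP(\omega_j=1)=p_{c_j}$. Slot $j$ \emph{rings} if $\omega_j=1$, and is \emph{silent} otherwise. Until the end of section \ref{sec:shift}, the epidemic is indexed by the slots:
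\[ \xi_0=V,\qquad \xi_j=\begin{cases}\Phi_{c_j}(\xi_{j-1}),&\text{if }\omega_j=1,\\ \xi_{j-1},&\text{if }\omega_j=0.\end{cases} \]
We define
\[ \Omega=\{\omega:\ \xi_n=\emptyset\},\qquad F_K=\bP(\Omega),\qquad\pi=\pi_K=\bP(\,\cdot\mid\Omega). \]

The \emph{sampler} is the following Markov chain on $\Omega$. Choose a slot $j$ uniformly, replace $\omega_j$ by a fresh Bernoulli$(p_{c_j})$ variable, and undo the change if the result is not in $\Omega$. Its transition operator is the average over $j$ of the conditional expectations under $\pi$ given $(\omega_i)_{i\neq j}$. So it is reversible with respect to $\pi$, and its spectrum is nonnegative.

\begin{theorem}\label{th:gap}
Assume \eqref{pc} and $K>N$. The spectral gap of the sampler is at least $2^{-20}p^5n^{-7}$.
\end{theorem}

We shall use the following notation, for any probability $\mu$ on a discrete cube. Let $\eta^e$ be $\eta$ with the coordinate $e$ flipped. For a function $f$ on the support of $\mu$, we set $\nabla_ef(\eta)=f(\eta^e)-f(\eta)$ if $\eta^e$ belongs to the support, $\nabla_ef(\eta)=0$ otherwise, and
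\[ \D_\mu(f)=\sum_e\mu\big[(\nabla_ef)^2\big]. \]
The sampler performs each admissible flip with probability at least $p/n$, so its Dirichlet form is at least $\frac p{2n}\D_\pi$. Hence Theorem \ref{th:gap} will follow from the inequality
\begin{equation}\label{poincare}
\Var_\pi(f)\le2^{19}n^6p^{-4}\,\D_\pi(f).
\end{equation}

\subsection{Conditioned directed percolation}
Consider a finite directed graph with a source $\sa$ and a sink $\sz$. Each edge $e$ is open with probability $q_e\in(0,1]$, independently of the others. We assume that with positive probability there is no open path from $\sa$ to $\sz$, and we call $\mu$ the law of the configuration $\eta$ conditioned on that event. Let $X$ be the set of vertices which can be reached from $\sa$ by an open path, and $Y$ the set of vertices from which $\sz$ can be reached. Under $\mu$, these two sets are disjoint. A function of $X$ is called increasing if it is nondecreasing for inclusion.

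\begin{proposition}\label{pro:perco}
\begin{itemize}
\item[(i)] Two increasing functions of $X$ have a nonnegative covariance under $\mu$.
\item[(ii)] If $p\le q_e\le1-p$, then for any function $u$ of $X$,
\[ \mu\big[(\nabla_eu)^2\big]\le\frac2p\,\mu\big[\Var_\mu(u\mid Y)\big]. \]
\item[(iii)] Suppose that for some $\phi>0$ and all increasing $\{0,1\}$--valued functions $u$ of $X$,
\begin{equation}\label{cond}
\mu\big[\Var_\mu(u\mid Y)\big]\ge\phi\,\Var_\mu(u).
\end{equation}
Then $\Var_\mu(f)\le8\phi^{-2}\D_\mu(f)$ for every function $f$ of $\eta$.
\end{itemize}
\end{proposition}

Statement (i) and the Markov chain of Step 1 are due to van den Berg, H\"aggstr\"om and Kahn \cite{BHK}. We include the argument because we need that chain again. Step 3 is the usual proof of Cheeger's inequality \cite{LP}, applied to a monotone eigenfunction as in Nacu \cite{Na}.
\medskip

\bpf
{\sc Step 1 : A monotone chain, and proof of (i).}
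Let $\mathcal F$ be the $\sigma$--field generated by $X$ and the states of the edges whose tail is in $X$. The event $\{X=S\}$ depends only upon the edges whose tail is in $S$, and we have conditioned on $\{\sz\notin X\}$. Hence, under $\mu$ and given $\mathcal F$, the other edges are independent, with their original probabilities. The symmetric statement holds for the $\sigma$--field $\mathcal G$ generated by $Y$ and the states of the edges whose head is in $Y$.

Let $\mathsf Y(S,\eta)$ be the set of vertices joined to $\sz$ by an $\eta$--open path which avoids $S$, and let $\mathsf X(S,\eta)$ be the set of those reached from $\sa$ by such a path. Both sets decrease with $S$ and increase with $\eta$. Under $\mu$, we have $Y=\mathsf Y(X,\eta)$, and this involves only edges whose tail is outside $X$. So the conditional law of $Y$ given $\mathcal F$ is that of $\mathsf Y(X,\eta')$, where $\eta'$ is an independent unconditioned configuration. The same holds with the roles of $X$ and $Y$ exchanged. The operator
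\[ \mathsf Ku=\mu\big[\,\mu[u\mid Y]\mid X\big] \]
on functions of $X$ is therefore the transition operator of the chain
\begin{equation}\label{chain}
X_{k+1}=\mathsf X\big(\mathsf Y(X_k,\eta'_k),\eta''_k\big),
\end{equation}
where the $\eta'_k,\eta''_k$ are independent unconditioned configurations. This operator is self--adjoint and nonnegative in $L^2(\mu)$, and by \eqref{chain} it preserves increasing functions.

If all the edges with $q_e<1$ are closed in $\eta''_k$, then $X_{k+1}$ is the smallest possible value of $X$, whatever $X_k$. So the law of $X_k$ converges to that of $X$. For a deterministic $X_0$, the set $X_k$ is an increasing function of the $\eta''_i$ and a decreasing function of the $\eta'_i$. Harris' inequality gives (i) for $X_k$, and we let $k\to\infty$.

\medskip\noindent{\sc Step 2 : Proof of (ii).}
Suppose that $\nabla_eu(\eta)\ne0$, so that flipping $e$ changes $X$. In the one of $\eta,\eta^e$ where $e$ is open, the head of $e$ belongs to $X$, hence not to $Y$. So no open path to $\sz$ uses $e$, and $Y(\eta)=Y(\eta^e)$. With $v=u-\mu[u\mid Y]$, we deduce that
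\[ (\nabla_eu(\eta))^2\le2v(\eta)^2+2v(\eta^e)^2 .\]
Since $\mu(\eta)\le\frac{1-p}p\mu(\eta^e)$, summing over these $\eta$ yields (ii).

\medskip\noindent{\sc Step 3 : The spectral gap of $\mathsf K$.}
Let $\theta$ be the norm of $\mathsf K$ on centered functions of $X$. We may assume that $X$ is not deterministic, as is the case in our application, so that $\phi\le1$; if it is deterministic, we read (iii) with $\phi\le1$. We claim that
\begin{equation}\label{cheeger}
1-\theta\ge\phi^2/8 .
\end{equation}
This is clear if $\theta=0$, so let $\theta>0$. The increasing functions $\one_{\{X\supset S\}}$ span all functions of $X$. Hence some centered increasing $u$ has a nonzero projection $g$ on the eigenspace of $\theta$, and $g=\lim_k\theta^{-k}\mathsf K^ku$ is increasing. Replacing $g$ by $-g$ if necessary, we have a monotone eigenfunction with $\mu(g>0)\le1/2$. Let $v=g^+\neq0$. Then $\mathsf Kv\ge\theta v$.

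Let $(X,X')$ be one step of the stationary chain. For any function $u$ of $X$,
\[ \tfrac12\E\big[(u(X)-u(X'))^2\big]=\langle u,u-\mathsf Ku\rangle=\mu\big[\Var_\mu(u\mid Y)\big]. \]
For $u=v$, this quantity is at most $(1-\theta)\|v\|^2$. For $u=\one_{\{v^2>r\}}$ with $r>0$, either $u$ or $1-u$ is increasing, so by \eqref{cond} it is at least $\frac\phi2\mu(v^2>r)$. Integrating over $r$ and using the Cauchy--Schwarz inequality,
\[ \phi\|v\|^2\le\E\big|v(X)^2-v(X')^2\big|\le\sqrt{2(1-\theta)}\,\|v\|\times2\|v\|, \]
which is \eqref{cheeger}.

\medskip\noindent{\sc Step 4 : Proof of (iii).}
Let $P_1$ and $P_2$ be the conditional expectations given $\mathcal F$ and $\mathcal G$, acting on centered functions in $L^2(\mu)$. The edges from $X$ to $Y$ are closed. So a $\mathcal G$--measurable function is a function of $X$ and of the edges whose tail is outside $X$, and its image by $P_1$ is a function of $X$ alone. Likewise $P_2$ maps $\mathcal F$--measurable functions to functions of $Y$.

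It follows that the self--adjoint operator $P_1P_2P_1$ takes its values among the functions of $X$, on which it coincides with $\mathsf K$. Hence $\|P_2P_1\|=\sqrt\theta$. Let $f$ be centered and $R=\|P_1f\|^2+\|P_2f\|^2$. We have $2\langle P_1f,P_2f\rangle\le\sqrt\theta\,R$, so that
\[ R=\langle f,P_1f+P_2f\rangle\le\|f\|\sqrt{(1+\sqrt\theta)R}, \]
that is $R\le(1+\sqrt\theta)\|f\|^2$. Consequently
\[ (1-\sqrt\theta)\Var_\mu(f)\le\mu\big[\Var_\mu(f\mid\mathcal F)\big]+\mu\big[\Var_\mu(f\mid\mathcal G)\big]. \]
Both conditional laws are product measures. By the Efron--Stein inequality and $q_e(1-q_e)\le1/4$, each term on the right is at most $\frac14\D_\mu(f)$. Finally $1-\sqrt\theta\ge\phi^2/16$ by \eqref{cheeger}.
\epf

\subsection{Translation in time}\label{sec:shift}
We now represent the discrete epidemic as a percolation. The vertices are $\sa$, $\sz$ and the $(x,j)$, $x\in V$, $0\le j\le n$. The edges $\sa\to(x,0)$ and $(x,n)\to\sz$ are always open. The edge $(x,j-1)\to(x,j)$ is open, unless $c_j$ is the recovery clock of $x$ and $\omega_j=1$. If $c_j=(x,y)$, there is also an edge $(x,j-1)\to(y,j)$, which is open if and only if $\omega_j=1$. Each slot thus governs one edge, with $p\le q_e\le1-p$. The conditioned measure is $\pi$, and on $\Omega$
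\[ X=\{\sa\}\cup\{(x,j):\ x\in\xi_j\}. \]
We shall use the two events
\[ I=\{\xi_j=V\text{ for all }j\le m\},\qquad D=\{\xi_{n-m}=\emptyset\}. \]
The first is increasing in $X$, and says that no recovery slot of the first round rings. The second is decreasing in $X$.

\begin{lemma}\label{le:ratio}
If $K>N$, then $\pi_K(D)=F_{K-1}/F_K\ge p$.
\end{lemma}
\bpf
For any $K\ge3$ we have $\bP(D)=F_{K-1}$, $\bP(I\cap\Omega)=\bP(I)F_{K-1}$ and $\bP(I\cap D)=\bP(I)F_{K-2}$. Proposition \ref{pro:perco}(i) gives $\pi(I\cap D)\le\pi(I)\pi(D)$, that is $F_{K-2}F_K\le F_{K-1}^2$. So the ratios $F_k/F_{k-1}$, $k\ge2$, are nonincreasing. Since the recovery clocks come last in a round, $F_1\ge p^N$. Hence $(F_K/F_{K-1})^{K-1}\le F_K/F_1\le p^{-N}$.
\epf

From now on $K>N$. We perturb $\pi$ slightly, in such a way that late infections are penalized. Let $\kappa=1/(Nn^2)$. For $x\in V$ and $1\le j<n$, we add an \emph{auxiliary} edge $(x,j)\to\sz$, which is open with probability $1-e^{-\kappa j}$. Let $\mu$ be the conditioned measure on this larger graph. Under $\mu$, $X$ is the same function of $\omega$ as before, and the marginal law of $\omega$ is
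\begin{equation}\label{mu}
\mu(\omega)\ \propto\ \bP(\omega)\,\one_\Omega(\omega)\,e^{-\kappa H(\omega)},\qquad H=\sum_{j=0}^nj\,|\xi_j| .
\end{equation}
Before conditioning, all the auxiliary edges are closed with probability at least $e^{-1/2}>1/2$. So the conditioning event has a probability between $F_K/2$ and $F_K$, and for $\omega\in\Omega$,
\begin{equation}\label{comp1}
\tfrac12\pi(\omega)\le\mu(\omega,\text{ all auxiliary edges closed})\le\mu(\omega)\le2\pi(\omega).
\end{equation}
A flip of a slot which is admissible for $\mu$ is admissible for $\pi$, and the converse holds when all the auxiliary edges are closed. Hence, for any function $f$ of $\omega$,
\begin{equation}\label{comp2}
\Var_\pi(f)\le2\Var_\mu(f),\qquad\tfrac12\D_\pi(f)\le\D_\mu(f)\le2\D_\pi(f).
\end{equation}

\begin{proposition}\label{pro:shift}
For any increasing $\{0,1\}$--valued function $u$ of $X$,
\[ \Var_\mu(u)\le\frac{32n^2}p\,\D_\pi(u). \]
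\end{proposition}

We first check that this gives the spectral gap.
\medskip

\bpf[Proof of Theorem \ref{th:gap}]
Let $u$ be as in Proposition \ref{pro:shift}. Only the $n$ edges governed by the slots contribute to $\D_\mu(u)$. By \eqref{comp2} and Proposition \ref{pro:perco}(ii),
\[ \D_\pi(u)\le2\D_\mu(u)\le\frac{4n}p\,\mu\big[\Var_\mu(u\mid Y)\big]. \]
So \eqref{cond} holds with $\phi=p^2/(128n^3)$. By Proposition \ref{pro:perco}(iii) and \eqref{comp2}, $\Var_\pi(f)\le32\phi^{-2}\D_\pi(f)$ for all $f$. This is \eqref{poincare}.
\epf

\bpf[Proof of Proposition \ref{pro:shift}]
Let $\Omega_-$ be the set of those $\omega\in\Omega$ whose last round is silent, and $\Omega_+$ the set of those whose first round is silent. The shift by one round,
\[ \Theta(\omega_1,\dots,\omega_{n-m},0,\dots,0)=(0,\dots,0,\omega_1,\dots,\omega_{n-m}), \]
is a bijection from $\Omega_-$ onto $\Omega_+$ which preserves $\bP$. Regarding $u$ as a function of $\omega$, we shall bound from below and from above
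\[ W=\mu\big[u\circ\Theta-u\mid\Omega_-\big]. \]

\noindent{\sc Step 1 : The lower bound.}
The set $\Omega_-$ is the intersection of $D$ with the event that the last round is silent. On $D$, the last round has no effect on $X$, so by \eqref{mu} it is independent of $X$ under $\mu(\cdot\mid D)$. Hence $X$ has the same law under $\mu(\cdot\mid\Omega_-)$ and $\mu(\cdot\mid D)$. In the same way, on $I$ the infection slots of the first round have no effect on $X$, and $X$ has the same law under $\mu(\cdot\mid\Omega_+)$ and $\nu:=\mu(\cdot\mid I)$. Let $a=\mu[u]$ and $a'=\nu[u]$. By Proposition \ref{pro:perco}(i),
\begin{equation}\label{order}
\mu[u\mid\Omega_-]\le a\le a' .
\end{equation}

Let $M=\sum_{j=0}^n|\xi_j|=|X|-1$. If $\omega\in\Omega_-$, then $\xi_j(\omega)=\emptyset$ for $j\ge n-m$, while $\xi_j(\Theta\omega)=V$ for $j\le m$ and $\xi_j(\Theta\omega)=\xi_{j-m}(\omega)$ for $j\ge m$. Therefore
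\[ M(\Theta\omega)=M(\omega)+mN,\qquad H(\Theta\omega)=H(\omega)+mM(\omega)+N\tfrac{m(m-1)}2 . \]
In view of \eqref{mu}, the image of $\mu(\cdot\mid\Omega_-)$ by $\Theta$ has, with respect to $\mu(\cdot\mid\Omega_+)$, a density proportional to $G=e^{\kappa mM}$. Thus
\[ \mu[u\circ\Theta\mid\Omega_-]=a'+\frac{\operatorname{Cov}_\nu(G,u)}{\nu[G]} .\]
Since $M\le Nn$ on $\Omega$, we have $1\le G\le e^{1/K}\le2$. When $X$ increases strictly, $G$ increases by at least $\kappa m$, and $u$ by at most $1$. So $G-\kappa m\,u$ is an increasing function of $X$.

Now $\nu$ is itself a conditioned percolation measure, obtained by setting $q_e=1$ for the edges governed by the recovery slots of the first round. So Proposition \ref{pro:perco}(i) applies to $\nu$, and gives $\operatorname{Cov}_\nu(G,u)\ge\kappa m\,a'(1-a')$. We combine this with \eqref{order}. Since $n^{-2}\le\kappa m\le1$ and $r\mapsto r(1-r)$ is $1$--Lipschitz on $[0,1]$,
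\begin{equation}\label{Wlow}
W\ge(a'-a)+\frac{\kappa m}2a'(1-a')\ge\frac{\kappa m}2a(1-a)\ge\frac{\Var_\mu(u)}{2n^2}.
\end{equation}

\noindent{\sc Step 2 : The upper bound.}
We realize the shift by single flips. For $\omega\in\Omega_-$ and $0\le i\le n-m$, let
\[ \omega^{(i)}=(\omega_1,\dots,\omega_i,\underbrace{0,\dots,0}_{m},\omega_{i+1},\dots,\omega_{n-m}), \]
so that $\omega^{(n-m)}=\omega$ and $\omega^{(0)}=\Theta\omega$. Since $(c_j)$ has period $m$, the same clocks ring in the same order in $\omega^{(i)}$ as in $\omega$. Hence $\omega\mapsto\omega^{(i)}$ is an injection of $\Omega_-$ into $\Omega$, and $\pi(\omega^{(i)})=\pi(\omega)$.

Let $i\ge1$. If $\omega_i=0$, then $\omega^{(i)}=\omega^{(i-1)}$. If $\omega_i=1$, we pass from $\omega^{(i)}$ to $\omega^{(i-1)}$ by moving one ring from slot $i$ to slot $i+m$, the slots in between being silent. By \eqref{idem}, the configuration in which both slots ring belongs to $\Omega$ as well. In either case, with the gradients associated to $\pi$,
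\[ |u(\omega^{(i-1)})-u(\omega^{(i)})|\le|\nabla_{i+m}u(\omega^{(i)})|+|\nabla_iu(\omega^{(i-1)})| .\]
We sum over $i$ and $\omega$. Since $|\nabla_ju|=(\nabla_ju)^2$, we obtain
\[ \sum_{\omega\in\Omega_-}\pi(\omega)\,|u(\Theta\omega)-u(\omega)|\le2\D_\pi(u). \]
By \eqref{pc} and Lemma \ref{le:ratio}, $\pi(\Omega_-)=\pi(D)\prod_c(1-p_c)\ge p/2$. So \eqref{comp1} gives first $\mu(\Omega_-)\ge p/4$, and then $W\le16p^{-1}\D_\pi(u)$. Together with \eqref{Wlow}, this proves the Proposition.
\epf

\subsection{The probability of extinction}
We return to continuous time. The \emph{word} of a realization on $[0,T]$ is the list $w=(w_1,\dots,w_k)$ of the clocks which ring, in chronological order. We call $w$ \emph{lethal} if $\Phi_{w_k}\circ\dots\circ\Phi_{w_1}(V)=\emptyset$. The same definitions apply to the discrete model, and we write $\P(w)$ and $\bP(w)$ for the probability of the word $w$ in the two models. The next Lemma is proved in the Appendix.

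\begin{lemma}\label{le:discr}
Let $T\ge1$, $0<\eps<1$, and
\[ L=\lceil3\Lambda T+1/\eps\rceil,\quad K=\lceil L^2/\eps\rceil,\quad\delta=T/K,\quad p_c=\frac{r_c\delta}{1+r_c\delta}. \]
Then $\sum_{w\text{ lethal}}|\bP(w)-\P(w)|\le4\eps F(T)$.
\end{lemma}

\begin{theorem}\label{th:proba}
There is an algorithm which, for every network and every $T\ge1$, estimates $\P(\tau\le T)$ at a cost polynomial in $\Lambda$, $T$ and $1/\eps$. At a cost of the same kind, one can draw a trajectory whose law is within $\eps$, in total variation, of the law of $(\xi^V_t)_{0\le t\le T}$ given $\{\tau\le T\}$.
\end{theorem}
\bpf
{\sc Step 1 : Reduction to the discrete model.}
We add $\eps/(N^2T)$ to each $\lambda_{xy}$, which increases $\Lambda$ by at most $1$. This amounts to superposing independent infection rings. They can only prevent extinction, and with probability at least $e^{-\eps}$ there is none of them in $[0,T]$. So $F(T)$ is multiplied by a factor in $[e^{-\eps},1]$. Moreover, given extinction in the new network, there is no added ring with probability at least $e^{-\eps}$, and given this the trajectory has the original conditional law. We may therefore assume that all the rates are at least $\eps/(N^2T)$.

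We choose $K$ and the $p_c$ as in Lemma \ref{le:discr}. Then
\[ K>N,\qquad N\sum_cp_c\le N\Lambda\delta\le\eps/9,\qquad p\ge\frac\eps{2N^2K}. \]
So \eqref{pc} holds, and $K$ and $1/p$ are polynomially bounded. By Lemma \ref{le:discr}, $|F_K/F(T)-1|\le4\eps$, and the conditional laws of the word given extinction in the two models are within $4\eps$ in total variation.

\medskip\noindent{\sc Step 2 : Sampling.}
Let $N<k\le K$. We start the sampler for $\pi_k$ from the configuration in which exactly the recovery slots ring. Its probability is at least $p^{km}$. By Theorem \ref{th:gap} and the usual $L^2$ bound \cite{LP}, the total variation distance to $\pi_k$ after $s$ steps is at most
\[ p^{-km/2}\exp\{-2^{-20}p^5(km)^{-7}s\}. \]
One step requires running the discrete epidemic once. So any inverse polynomial accuracy is reached at a polynomial cost.

In continuous time, the ringing times given the word are the order statistics of independent uniform variables on $[0,T]$. Attaching such times to the word of a sample from $\pi_K$, we obtain the second assertion.

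\medskip\noindent{\sc Step 3 : Estimation.}
We use the classical reduction of counting to sampling \cite{JVV}. We have
\[ F_K=F_N\prod_{k=N+1}^K\rho_k^{-1},\qquad\rho_k=\frac{F_{k-1}}{F_k}=\pi_k\big(\xi_{(k-1)m}=\emptyset\big), \]
and $\rho_k\ge p$ by Lemma \ref{le:ratio}. For extinction within $N$ rounds, it is necessary that each recovery clock rings, and this is sufficient if no infection clock rings. Hence, $p_x$ denoting the parameter of the recovery clock of $x$,
\[ 1-\eps\le\frac{F_N}{\prod_x\big(1-(1-p_x)^N\big)}\le1 .\]
We estimate each $\rho_k$ by the frequency observed among $J=\lceil K^3p^{-1}\eps^{-3}\rceil$ independent samples. For exact samples, Chebyshev's inequality shows that the relative error exceeds $\eps/K$ with probability at most $\eps/K$. Using instead samples of accuracy $\eps/(KJ)$ adds at most $\eps$ to the total probability of failure. So with probability at least $1-2\eps$ we obtain $F_K$, hence $F(T)$, with a relative error at most $C\eps$.
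\epf

\subsection{The mean extinction time}
Here is the result which motivated this work.

\begin{theorem}\label{th:mean}
\begin{itemize}
\item[(i)] There is an algorithm which, for every network, estimates $\E\tau$ at a cost polynomial in $\Lambda$, $\tc$ and $1/\eps$. It need not be given the value of $\tc$.
\item[(ii)] There is an algorithm which, given a network, numbers $\ell,\alpha$ for which $(H.2)$ holds, and a nonempty set $A\subset V$, estimates $\E\tau_A$ at a cost polynomial in $\Lambda$, $\ell$, $1/\alpha$ and $1/\eps$.
\end{itemize}
\end{theorem}
\bpf
Simulating the graphical construction up to a stopping time $S$ requires on average $\Lambda\E S$ rings. The cost of the direct simulations below is thus controlled by Markov's inequality.

(i) Let $k=\lceil\log_2(1/\eps)\rceil$. We simulate $k$ independent copies of $\sigma$, whose mean is at most $2\tc$, and we call $t_1$ the maximum of these values and of $1$. By the definition of $\tc$ and \eqref{submult}, we have $\tc\le t_1\le2k\tc$ outside an event of probability at most $2^{-k}+k4^{-k}\le2\eps$. Then Proposition \ref{pro:horizon} applies with $h=t_1\lceil2\Lambda+3k\rceil$ and $T=h/\eps$.

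Let $\widehat F$ be the estimate of $F(T)$ given by Theorem \ref{th:proba}. If $\widehat F\le\eps$, we return $T/\widehat F$, whose relative error is at most $C\eps$ by Proposition \ref{pro:horizon}. If $\widehat F>\eps$, then $\E\tau\le2T/\eps$, and we return the average of $\lceil\eps^{-3}\rceil$ direct simulations of $\tau$. This is accurate by Chebyshev's inequality, since $\Var(\tau)\le(\E\tau)^2$ by \eqref{NBU}.

(ii) By Proposition \ref{pro:tc} and \eqref{submult}, we can choose a polynomially bounded $h\ge1$ with $\P(\sigma>h)\le\eps\alpha/N$. We first estimate $\E\tau$ by (i). We note that $\tau_A$ is at least the time of the first ring, so that $\E[\tau_A\wedge h]\ge1/(2\Lambda)$.

If the estimate is at most $4h/\eps$, then $\E[\tau_A^2]\le2(\E\tau)^2$ is polynomially bounded, and we estimate $\E\tau_A$ by direct simulation.

Otherwise $\E\tau\ge2h/\eps$, and $F(h)\le1/2$ by \eqref{NBU}. So $\P(\xi^y_h\ne\emptyset)\ge1/(2N)$ for some $y$, and by $(H.2)$
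\[ \rho:=\P(\tau_A>h)\ge\P(\tau_A>\ell+h)\ge\frac\alpha{2N}. \]
The Markov property at time $h$ and monotonicity give
\[ \E(\tau_A-h)^+\le\rho\,\E\tau,\qquad\E[(\tau-h)^+;\sigma>h]\le\P(\sigma>h)\,\E\tau\le2\eps\rho\,\E\tau .\]
On $\{\tau_A>h,\ \sigma\le h\}$ we have $\tau_A=\tau$. Therefore, by Harris' inequality,
\[ \E(\tau_A-h)^+\ge\E[(\tau-h)^+;\tau_A>h]-2\eps\rho\,\E\tau\ge\rho(\E\tau-h)-2\eps\rho\,\E\tau\ge(1-3\eps)\rho\,\E\tau .\]
So $\E[\tau_A\wedge h]+\rho\,\E\tau$ approximates $\E\tau_A$ with a relative error at most $C\eps$. In view of their lower bounds, $\E[\tau_A\wedge h]$ and $\rho$ are estimated by polynomially many simulations on $[0,h]$.
\epf

Combining Theorem \ref{th:mean}(ii) with Lemma \ref{le:ex}, we obtain

\begin{corollary}\label{cor:ex}
In each of the three examples of section \ref{sec:ex}, the mean extinction time from any nonempty initial set can be estimated at a cost polynomial in $N$ and $1/\eps$.
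\end{corollary}

\subsection{Comparison with Large Deviations, and scope of the results}
For the homogeneous model, where $\lambda_{xy}=\lambda/N$ and $\gamma_x=\gamma<\lambda$, Large Deviations give the explicit exponent $\overline V=\log\frac\lambda\gamma-1+\frac\gamma\lambda$, see \cite{P}. They leave a factor $e^{o(N)}$ undetermined. Corollary \ref{cor:ex} gives no formula, but it determines $\E\tau$ itself, for the given $N$ and the given contact structure.

One should not expect a tractable exact formula on a general network. Take a directed acyclic graph, with unit recovery rates and the infection rate $\lambda$ on each edge. For small $T$, the main contribution to $F(T)$ comes from one recovery ring per individual. For large $\lambda$, these rings must be ordered compatibly with the edges. So $\lim_{T\to0}\lim_{\lambda\to\infty}N!\,T^{-N}F(T)$ is the number of linear extensions of the graph, whose exact computation is \#P--hard by Brightwell and Winkler \cite{BW}.

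The assumption that the rates do not depend upon time is essential to our proof, and probably to the result. Suppose that the rates may be piecewise constant and may vanish, and consider a percolation on a directed acyclic graph, with all $q_e<1$. During a time $t$, let all the vertices but $\sa$ recover at rate $1$. Next activate the edges one after the other in topological order, each being used with probability $q_e$. Finally, during a time $t$, let all the vertices but $\sz$ recover at rate $1$. The probability of extinction is then within $2Ne^{-t}$ of the probability that $\sa$ is not connected to $\sz$, which is at least $\prod_e(1-q_e)$. Feng and Guo \cite{FG} have shown that approximating the latter probability is as hard as approximately counting the independent sets of a bipartite graph.

We close with three limitations. The degrees of our polynomials are large, and we have not tried to reduce them to practical values. Theorems \ref{th:gap} and \ref{th:proba} hold on every network, but we do not know whether the dependence upon $\tc$ can be removed from Theorem \ref{th:mean}(i). Finally, we have used the percolation structure of the SIS model, and our proof does not cover the SIRS model or the SIR model with demography.

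\section{Appendix}
\bpf[Proof of Lemma \ref{le:discr}]
In both models, the length $|w|$ of the word satisfies $\E e^{|w|}\le e^{(e-1)\Lambda T}$. So in both models the event $\{|w|>L\}$ has probability at most
\begin{equation}\label{tail}
e^{2\Lambda T-L}\le\eps e^{-\Lambda T}\le\eps F(T),
\end{equation}
where we have used \eqref{Flow}.

Now let $w$ have length $k\le L$, and $r(w)=\prod_ir_{w_i}$. Since $p_c/(1-p_c)=r_c\delta$,
\[ \P(w)=e^{-\Lambda T}\frac{T^k}{k!}\,r(w),\qquad\bP(w)=\mathcal N(w)\,\delta^k\,r(w)\prod_c(1+r_c\delta)^{-K}, \]
where $\mathcal N(w)$ is the number of increasing sequences of slots which carry the clocks $w_1,\dots,w_k$. Such a sequence is determined by the numbers of the rounds which it uses. These numbers are nondecreasing, and any strictly increasing choice is possible. Hence $\binom Kk\le\mathcal N(w)\le\binom{K+k-1}k$, and since $k^2\le\eps K$,
\[ 1-\frac\eps2\le\prod_{i<k}\Big(1-\frac iK\Big)\le\frac{k!\,\mathcal N(w)}{K^k}\le\prod_{i<k}\Big(1+\frac iK\Big)\le e^{\eps/2}. \]
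Moreover, since $0\le s-\log(1+s)\le s^2/2$ for $s\ge0$,
\[ 0\le\Lambda T-K\sum_c\log(1+r_c\delta)\le\frac{\Lambda^2T^2}{2K}\le\frac\eps2 .\]
It follows that $(1-\eps/2)\P(w)\le\bP(w)\le e^\eps\P(w)$, so that $|\bP(w)-\P(w)|\le2\eps\P(w)$. We sum over the lethal words of length at most $L$, and use \eqref{tail} for the others.
\epf

\begin{thebibliography}{99}
\bibitem{AKN} Michael Aizenman, Harry Kesten and Charles M. Newman, Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation, {\it Comm. Math. Phys.} {\bf111}, 505--531, 1987.
\bibitem{AD} H\aa kan Andersson and Boualem Djehiche, A threshold limit theorem for the stochastic logistic epidemic, {\it J. Appl. Probab.} {\bf35}, 662--670, 1998.
\bibitem{BHK} Jacob van den Berg, Olle H\"aggstr\"om and Jeff Kahn, Some conditional correlation inequalities for percolation and related processes, {\it Random Structures Algorithms} {\bf29}, 417--435, 2006.
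\bibitem{BNNS} Shankar Bhamidi, Danny Nam, Oanh Nguyen and Allan Sly, Survival and extinction of epidemics on random graphs with general degree, {\it Ann. Probab.} {\bf49}, 244--286, 2021.
\bibitem{BW} Graham Brightwell and Peter Winkler, Counting linear extensions, {\it Order} {\bf8}, 225--242, 1991.
\bibitem{CLL} Pietro Caputo, Cyril Labb\'e and Hubert Lacoin, Spectral gap and cutoff phenomenon for the Gibbs sampler of $\nabla\varphi$ interfaces with convex potential, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf58}, 2022.
\bibitem{CD} Eric Cator and Henk Don, Explicit bounds for critical infection rates and expected extinction times of the contact process on finite random graphs, arXiv:1804.03753.
\bibitem{C} Damian Clancy, Precise estimates of persistence time for SIS infections in heterogeneous populations, {\it Bull. Math. Biol.} {\bf80}, 2871--2896, 2018.
\bibitem{CT} Damian Clancy and Elliott Tjia, Approximating time to extinction for endemic infection models, arXiv:1707.02758.
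\bibitem{CC} Gavin E. Crooks and David Chandler, Efficient transition path sampling for nonequilibrium stochastic dynamics, {\it Phys. Rev. E} {\bf64}, 026109, 2001.
\bibitem{DM} Jian Ding and Elchanan Mossel, Mixing under monotone censoring, {\it Electron. Commun. Probab.} {\bf19}, 2014.
\bibitem{FG} Weiming Feng and Heng Guo, An FPRAS for two terminal reliability in directed acyclic graphs, in {\it Proc. ICALP}, 2024.
\bibitem{GMT} Ayalvadi Ganesh, Laurent Massouli\'e and Don Towsley, The effect of network topology on the spread of epidemics, in {\it Proc. IEEE INFOCOM}, 1455--1466, 2005.
\bibitem{HS} Jason Hindes and Ira B. Schwartz, Epidemic extinction paths in complex networks, {\it Phys. Rev. E} {\bf95}, 052317, 2017.
\bibitem{HT} Petter Holme and Liubov Tupikina, Epidemic extinction in networks: insights from the 12\,110 smallest graphs, {\it New J. Phys.} {\bf20}, 113042, 2018.
\bibitem{JS} Mark Jerrum and Alistair Sinclair, Polynomial-time approximation algorithms for the Ising model, {\it SIAM J. Comput.} {\bf22}, 1087--1116, 1993.
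\bibitem{JVV} Mark Jerrum, Leslie Valiant and Vijay Vazirani, Random generation of combinatorial structures from a uniform distribution, {\it Theoret. Comput. Sci.} {\bf43}, 169--188, 1986.
\bibitem{Jo} Younghun Jo, The Eyring--Kramers law for the extinction time of the contact process on stars, arXiv:2405.09501.
\bibitem{LP} David A. Levin and Yuval Peres, {\em Markov Chains and Mixing Times}, 2nd ed., American Mathematical Society, 2017.
\bibitem{L} Thomas M. Liggett, {\em Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}, Springer, 1999.
\bibitem{MMVY} Thomas Mountford, Jean-Christophe Mourrat, Daniel Valesin and Qiang Yao, Exponential extinction time of the contact process on finite graphs, {\it Stochastic Process. Appl.} {\bf126}, 1974--2013, 2016.
\bibitem{Mu} Kazuo Murota, {\em Discrete Convex Analysis}, SIAM, 2003.
\bibitem{Na} \c Serban Nacu, Glauber dynamics on the cycle is monotone, {\it Probab. Theory Related Fields} {\bf127}, 177--185, 2003.
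\bibitem{P} \'Etienne Pardoux, Moderate deviations and extinction of an epidemic, arXiv:1905.08986, 2019.
\bibitem{SV} Bruno Schapira and Daniel Valesin, Exponential rate for the contact process extinction time, {\it Ann. Fac. Sci. Toulouse Math.} {\bf30}, 503--526, 2021.
\end{thebibliography}
\end{document}
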